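\documentclass{article}
\usepackage{amsmath}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\centerline{\large\bf The $n$-tangle of odd $n$ qubits and the monogamy of entanglement}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For three qubits, the 3-tangle equals the residual of the
Coffman-Kundu-Wootters (CKW) inequality [Phys. Rev. A 61, 052306 (2000)]. Li
carried its algebraic form over to odd $n$ qubits and obtained an entanglement
monotone [arXiv:0912.0812]. In this paper, we show that this $n$-tangle also
limits the sharing of entanglement. For every odd $n$, the $n$-tangle with
respect to a qubit, added to any two squared concurrences of that qubit, is at
most its one-tangle. This bound is sharp. We then prove that the full CKW
residual is at least one half of the $n$-tangle, which strengthens the
Osborne-Verstraete inequality by a polynomial invariant. The coefficient $1/2$
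can be replaced by its largest possible value 1 for two classes of states, and
asymptotically in three limits. Whether 1 is always admissible is left open.
\end{abstract}

Keywords: $n$-tangle of odd $n$ qubits, monogamy, concurrence, residual
entanglement

PACS numbers: 03.67.Mn, 03.65.Ud

\section{Introduction}

A qubit cannot be strongly entangled with many others at once. For a pure state
of $n$ qubits, let $\rho_i$ be the reduced state of qubit $i$, let
$D_i=4\det\rho_i$ be its one-tangle, and let $C_{ij}$ be the concurrence
\cite{Wootters} of qubits $i$ and $j$. We call
\begin{equation}
R_i=D_i-\sum_{j\neq i}C_{ij}^2
\end{equation}
the CKW residual. Coffman, Kundu and Wootters found that for $n=3$ it equals the
3-tangle, the modulus of an $SL$-invariant polynomial of degree 4
\cite{Coffman}. Osborne and Verstraete proved that $R_i\geq0$ for all $n$
\cite{Osborne}.

The polynomial and the residual have since been generalized separately. Wong and
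Christensen defined an $n$-tangle for even $n$ \cite{Wong}. For odd $n$, Li
defined the $n$-tangle $\tau^{(i)}_{12\cdots n}$ with respect to qubit $i$, and
its permutation-invariant average $\tau_{12\cdots n}$ \cite{Li}. These agree
with the quantities of \cite{LDF07,LDF09} and are entanglement monotones.
Monotonicity is now known for all nonnegative homogeneous $SL$-invariant
functions of qubits of positive degree at most 4 \cite{Bastin}. On the relation
of polynomials to $R_i$, the known results are mostly negative. The even
$n$-tangle can exceed the residual \cite{LiLi}, and for four qubits the residual
is not a sum of polynomial tangles \cite{EOS}. Monogamy equalities containing
polynomial invariants exist \cite{ES}, but they use further bipartitions in
place of the sum of the $C_{ij}^2$. Another line of work adds to that sum terms
which describe proper subsystems. It includes the strong monogamy conjecture
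\cite{Regula14,Regula16}, the constraints of \cite{Sharma}, and the recent
inequalities of Dong \textit{et al.}, which hold for all $n$ \cite{Dong}. The
terms added in \cite{Dong} are recursively defined convex roofs, and all of them
vanish for the GHZ state. We know of no earlier lower bound on $R_i$ by a
polynomial invariant of the whole state for $n>3$.

In this paper, we prove that every pure state of odd $n\geq3$ qubits satisfies
\begin{align}
D_i&\geq C_{ij}^2+C_{il}^2+\tau^{(i)}_{12\cdots n}
\qquad(i,j,l\text{ distinct}),\label{main-1}\\
D_i&\geq\sum_{j\neq i}C_{ij}^2+\frac12\,\tau^{(i)}_{12\cdots n}.\label{main-2}
\end{align}
For $n=3$, Eq. (\ref{main-1}) holds with equality and is the CKW identity. All
terms are given by closed formulas, and the coefficients do not depend on $n$.
The parity of $n$ is essential. A product of Bell pairs has even $n$-tangle 1
and $R_i=0$, so for even $n$ no positive coefficient is possible.

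Section 2 fixes the notation and proves Eq. (\ref{main-1}). Section 3 derives a
remainder term for the Osborne-Verstraete inequality, proves Eq.
(\ref{main-2}), and shows when its coefficient can be raised. Section 4
concludes. Four calculations are collected in Appendix A.

\section{The $n$-tangle and two concurrences}

\subsection{Preliminaries}

The case $n=3$ is contained in \cite{Coffman}, so let $n\geq5$ be odd. We take
$i=1$ and write $D$, $R$, $C_j$ and $\tau$ for $D_1$, $R_1$, $C_{1j}$ and
$\tau^{(1)}_{12\cdots n}$. We put $S=\sum_jC_j^2=D-R$. Our inequalities are
homogeneous, so states need not be normalized.

Let $\epsilon$ be the $2\times2$ matrix with $\epsilon_{01}=-\epsilon_{10}=1$
and zero diagonal. On $n-1$ and on $n-2$ qubits, respectively, we use the
bilinear forms
\begin{equation}
[u,v]=u^{T}\epsilon^{\otimes(n-1)}v,\qquad
\{u,v\}=u^{T}\epsilon^{\otimes(n-2)}v.
\end{equation}
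The first is symmetric and the second is antisymmetric. Both are at most
$\|u\|\|v\|$ in modulus. For $|\psi\rangle=|0\rangle x+|1\rangle y$, the reduced
formula $\tau=4|T^2-PQ|$ of \cite{Li} reads
\begin{equation}
\tau=4\bigl|[x,y]^2-[x,x][y,y]\bigr|.\label{tau}
\end{equation}

Let $\lambda_1\geq\cdots\geq\lambda_4$ be the square roots of the eigenvalues of
$\rho_{1j}\tilde\rho_{1j}$, where the tilde denotes the spin flip. Then
$C_j=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$ \cite{Wootters}. An
operator of determinant 1 preserves $\tau$ when applied to any qubit, the
$\lambda$'s when applied to qubit 1 or $j$, and $D$ when applied to qubit 1.

We call a state regular if every $\rho_{1j}$ is positive definite. Regular
states are dense and all the above quantities are continuous. Hence it suffices
to prove Eqs. (\ref{main-1}) and (\ref{main-2}) for regular states, and we
assume regularity in the proofs.

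Qubit $j$ is called a partner if $C_j>0$. For a partner we set
\begin{align}
h_j&=2\lambda_2,\qquad \mu_j=\lambda_3+\lambda_4,\qquad s_j=C_j+h_j,\notag\\
r_j&=s_j^2-C_j^2=h_j(h_j+2C_j),\notag\\
A_j&=4\lambda_1\lambda_2=r_j+2h_j\mu_j,\label{notation}\\
\Delta_j&=D-s_j(s_j+2\mu_j).\notag
\end{align}
Note that $0<\mu_j\leq h_j\leq\sqrt{r_j}$.

\subsection{Alternative formulation of the concurrence}

Let $F_{1j}$ be the operator which swaps qubits 1 and $j$. For each partner
there is an operator $g_j$ of determinant 1 on qubit 1 such that
\begin{align}
C_j&=-\langle\psi|g_j^{\dagger}F_{1j}g_j|\psi\rangle,\label{witness}\\
0&<2\mu_j\|g_j\psi\|^2\leq\Delta_j.\label{weight}
\end{align}
Eq. (\ref{witness}) is a form of the variational characterization of the
concurrence in \cite{Lorentz}. Eq. (\ref{weight}) will be needed in Section 3.
Both are proved in (i) of Appendix A.

\subsection{Two inequalities for the swap}

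Let $c>0$, and let $H$ be a positive definite operator on qubit 1 with
$\det H>c^2$. Let $g$ act on qubit 1 with $\det g=1$. Let $E_0,E_1$ be the
projectors onto an orthonormal basis $e_0,e_1$ of a qubit. We claim that there
are positive definite $H_0,H_1$ with
\begin{equation}
H+c\,g^{\dagger}F_{12}g\geq H_0\otimes E_0+H_1\otimes E_1,\qquad
\det H_0=\det H_1=\det H-c^2.\label{split}
\end{equation}
Multiplying by $(g^{\dagger})^{-1}$ and $g^{-1}$ reduces the claim to $g=I$. In
that case put
\begin{gather}
\kappa=\frac{\langle e_1|H|e_1\rangle+c}{\langle e_0|H|e_0\rangle+c},\notag\\
H_0=H+cE_0-c\kappa E_1,\qquad H_1=H+cE_1-c\kappa^{-1}E_0.
\end{gather}
Expansion in the basis $e_0,e_1$ gives the stated determinants. Each of $H_0$,
$H_1$ has a positive diagonal entry and is therefore positive definite. The two
sides of the inequality in Eq. (\ref{split}) differ by
$c|\chi\rangle\langle\chi|$, where
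$\chi=\kappa^{1/2}e_1\otimes e_0+\kappa^{-1/2}e_0\otimes e_1$. This proves the
claim.

For any $g$, the operators $H_0$ and $H_1$ depend continuously on $E_0$, and
they are exchanged when $E_0$ and $E_1$ are exchanged. By the intermediate value
theorem on the Bloch sphere, we may choose the basis so that
\begin{equation}
\langle1|H_0|1\rangle=\langle1|H_1|1\rangle.\label{equal}
\end{equation}

For the second inequality, let $c_0,c,\beta>0$ and $|u|=1$, and let
\begin{equation}
G=\begin{pmatrix}\alpha&\bar q\\ q&\beta\end{pmatrix},\qquad
K=\begin{pmatrix}0&c\\ uc&-\theta(q+u\bar q)\end{pmatrix},\qquad
\theta=\frac{c}{\beta+c},\label{K}
\end{equation}
where $\det G=c_0^2+c^2$. Here $G$ acts on qubit 1 and $K$ on qubit 3. For any
vector $|\phi\rangle=|0\rangle x+|1\rangle y$ of a system containing these two
qubits, completing squares gives (see (ii) in Appendix A)
\begin{equation}
\beta\langle\phi|G+cF_{13}|\phi\rangle\geq
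c_0^2\|x\|^2+\|\beta y+(q+K)x\|^2.\label{squares}
\end{equation}

\subsection{The inequality for two concurrences}

We now prove Eq. (\ref{main-1}) for $j=2$ and $l=3$. Let $c_0,c_2,c_3>0$. Let
$g_2,g_3$ be any operators of determinant 1 on qubit 1, and let $H$ be positive
definite with $\det H=c_0^2+c_2^2+c_3^2$. We first show that
\begin{equation}
N:=\langle\psi|H+c_2g_2^{\dagger}F_{12}g_2+c_3g_3^{\dagger}F_{13}g_3|\psi\rangle
\geq c_0\sqrt{\tau}.\label{linear}
\end{equation}

Replacing $\psi$ by $g_3\psi$, and changing $H$ and $g_2$ accordingly, we may
assume $g_3=I$. A complex quadratic form in two variables has a nontrivial zero.
Hence, by applying a suitable element of $SU(2)$ to both qubits 1 and 3, we may
also assume $[x,x]=0$. This step preserves $F_{13}$ and again only changes $H$
and $g_2$. Eq. (\ref{tau}) then gives $\sqrt\tau=2|[x,y]|$.

Apply Eq. (\ref{split}) with $c=c_2$ and $g=g_2$, in a basis satisfying Eq.
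(\ref{equal}). Fix the phases so that $e_0^T\epsilon e_1=1$, and expand in qubit
2:
\begin{equation}
x=e_0\otimes x_0+e_1\otimes x_1,\qquad y=e_0\otimes y_0+e_1\otimes y_1.
\end{equation}
Since $\{\cdot,\cdot\}$ is antisymmetric,
\begin{equation}
0=[x,x]=2\{x_0,x_1\},\qquad [x,y]=\{x_0,y_1\}+\{y_0,x_1\}.\label{forms}
\end{equation}
With $|\phi_m\rangle=|0\rangle x_m+|1\rangle y_m$, Eq. (\ref{split}) yields
\begin{equation}
N\geq\sum_{m=0,1}\langle\phi_m|H_m+c_3F_{13}|\phi_m\rangle,\qquad
H_m=\begin{pmatrix}\alpha_m&\bar q_m\\ q_m&\beta\end{pmatrix},
\end{equation}
where $\det H_m=c_0^2+c_3^2$ and $\beta$ does not depend on $m$.

Choose $u=-(q_0-q_1)/(\bar q_0-\bar q_1)$, or $u=1$ if $q_0=q_1$. Then
$q_0+u\bar q_0=q_1+u\bar q_1$, so Eq. (\ref{K}) with $c=c_3$ gives the same $K$
for $H_0$ and $H_1$. Let $w_m=\beta y_m+(q_m+K)x_m$. The identity
$K^T\epsilon+\epsilon K=(\tr K)\epsilon$ and Eq. (\ref{forms}) give
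\begin{align}
\{x_0,w_1\}+\{w_0,x_1\}&=\beta[x,y]+(q_0+q_1+\tr K)\{x_0,x_1\}\notag\\
&=\beta[x,y].
\end{align}
Therefore, by Eq. (\ref{squares}),
\begin{align}
\beta N&\geq c_0^2\|x_0\|^2+\|w_1\|^2+c_0^2\|x_1\|^2+\|w_0\|^2\notag\\
&\geq2c_0\bigl(\|x_0\|\|w_1\|+\|w_0\|\|x_1\|\bigr)\geq2c_0\beta\bigl|[x,y]\bigr|,
\end{align}
which is Eq. (\ref{linear}).

Returning to the original state, we take $H$ proportional to $\rho_1^{-1}$. Then
$\langle\psi|H|\psi\rangle=\sqrt{D\det H}$, and Eq. (\ref{linear}) becomes
\begin{equation}
\sqrt{D(c_0^2+c_2^2+c_3^2)}\geq c_0\sqrt\tau
-\sum_{j=2,3}c_j\langle\psi|g_j^{\dagger}F_{1j}g_j|\psi\rangle.
\end{equation}
By continuity this holds for all $c_0,c_2,c_3\geq0$. Put $c_0=\sqrt\tau$ and
$c_j=C_j$, and take $g_j$ from Eq. (\ref{witness}) whenever $C_j>0$. We obtain
$D\geq\tau+C_2^2+C_3^2$, as required.

In particular, $R\geq\tau$ whenever qubit 1 has at most two partners.

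\section{The CKW residual is at least half the $n$-tangle}

The proof of Eq. (\ref{main-2}) compares two effects of the numbers $\mu_j$. If
one of them is small, $\tau$ cannot be much larger than $R$. If none is small,
the Osborne-Verstraete inequality has a large remainder.

\subsection{A bound on the $n$-tangle from one pair of qubits}

For every $j$, the $\lambda$'s of $\rho_{1j}$ satisfy (see (iii) in Appendix A)
\begin{equation}
\sqrt\tau\leq2\sqrt{\lambda_1\lambda_2}+2\sqrt{\lambda_3\lambda_4}.\label{pair-0}
\end{equation}
For a partner, this and $h_j\leq\sqrt{r_j}$ give
\begin{equation}
\sqrt\tau\leq\sqrt{A_j}+\mu_j\leq\sqrt{r_j}+2\mu_j.\label{pair}
\end{equation}

\subsection{A remainder for the Osborne-Verstraete inequality}

As in \cite{Osborne}, we follow how measurements on the other qubits purify
qubit 1. Let $f(X)=2\sqrt{\det X}$ for positive semidefinite $2\times2$ matrices
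$X$. This function is superadditive. Let $\rho\neq0$ be an unnormalized state of
two qubits. Measuring the second qubit in an orthonormal basis leaves the first
in unnormalized states $X_0$ and $X_1$. Define
\begin{equation}
d(\rho)=\min\bigl(f(X_0)+f(X_1)\bigr),\qquad
v(\rho)=\sqrt{f(\tr_2\rho)^2-d(\rho)^2},
\end{equation}
where the minimum is over all bases. Both quantities are invariant under
operators of determinant 1 on the first qubit. We show in (iv) of Appendix A
that
\begin{align}
v(\rho)&\geq-\tr(F\rho)+\frac{d(\rho)^2}{4\tr\rho},\label{gain-1}\\
v(\rho_{1j})&\geq s_j\quad\text{for every partner }j.\label{gain-2}
\end{align}
Eq. (\ref{gain-2}) is essentially known from the formulas for states of rank two
\cite{Osborne,Hildebrand}. The remainder comes from the last term of Eq.
(\ref{gain-1}).

Suppose there are $k\geq1$ partners, and number them $2,\ldots,k+1$ in any
order. Measure them one after another, each time in a basis attaining $d$ for
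the current conditional state of qubit 1 and the measured qubit. Let $d_j$ be
the sum of $f$ over all conditional states of qubit 1 after qubits $2,\ldots,j$
have been measured, and let $d_1=\sqrt D$.

Let $\rho^{\nu}$ be the nonzero conditional states of qubits 1 and $j$ just
before qubit $j$ is measured. They sum to $\rho_{1j}$. Minkowski's inequality
gives
\begin{equation}
d_{j-1}=\sum_\nu\sqrt{d(\rho^\nu)^2+v(\rho^\nu)^2}\geq
\Bigl[d_j^2+\Bigl(\sum_\nu v(\rho^\nu)\Bigr)^2\Bigr]^{1/2}.
\end{equation}
Apply Eq. (\ref{gain-1}) to each $g_j\rho^\nu g_j^{\dagger}$. By the
Cauchy-Schwarz inequality and Eqs. (\ref{witness}) and (\ref{weight}),
\begin{equation}
\sum_\nu v(\rho^\nu)\geq C_j+\frac{d_j^2}{4\|g_j\psi\|^2}
\geq C_j+\frac{\mu_jd_j^2}{2\Delta_j}.
\end{equation}
Hence $d_{j-1}^2-d_j^2\geq\bigl(C_j+\mu_jd_j^2/(2\Delta_j)\bigr)^2$. Summing
these inequalities, we obtain
\begin{align}
d_j^2&\geq\sum_{l>j}C_l^2,\label{tail}\\
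R&\geq\sum_{j=2}^{k+1}\Bigl[\eta_jC_j^2d_j^2
+\Bigl(\frac{\mu_jd_j^2}{2\Delta_j}\Bigr)^2\Bigr],\qquad
\eta_j=\frac{\mu_j}{C_j\Delta_j}.\label{remainder}
\end{align}
Eq. (\ref{gain-2}) gives $d_1^2-d_2^2\geq s_2^2$. So the term $j=2$ in Eq.
(\ref{remainder}) may be replaced by $r_2$.

Since any partner can be measured first, $R\geq r_j>0$ for every partner. Eq.
(\ref{pair}) then yields
\begin{equation}
\sqrt\tau\leq\sqrt R+2\mu_j.\label{mu}
\end{equation}
By continuity, Eq. (\ref{mu}) holds for any partner in any state. In particular,
$R\geq\tau$ whenever some $\rho_{1j}$ is entangled and has rank at most two,
because then $\mu_j=0$.

\subsection{The inequality for all concurrences}

We only need to consider states with $\tau>R$. By Eq. (\ref{main-1}) they have
$k\geq3$. Measure first a partner for which $\eta_j$ is smallest, and drop its
subscript. Let $S'=S-C^2$, and let $C_*$ be the largest concurrence of the other
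partners. Eq. (\ref{main-1}) says that $S'-C_*^2\geq\tau-R$. Hence
\begin{equation}
\sum_{3\leq j<l}C_j^2C_l^2\geq\frac12S'(S'-C_*^2)\geq\frac12S'(\tau-R).
\end{equation}
We insert this and Eq. (\ref{tail}) into Eq. (\ref{remainder}), with the first
term replaced by $r$. Writing $\xi=\mu/C$, we find
\begin{equation}
R-r\geq\frac{\xi}{2}\,\frac{S'}{\Delta}\,(\tau-R).\label{key}
\end{equation}
Also, by Eq. (\ref{notation}),
\begin{equation}
\Delta=S'+R-A-2\mu C.\label{Delta}
\end{equation}

Suppose now that $\tau>2R$, so that $S'\geq\tau-R>R$. We reach a contradiction
in three steps.

\textsl{Step 1.} $\xi<2$.

From $\mu\leq h$ and $h^2\leq r$ we have $3\mu^2\leq A\leq3r$. Eq. (\ref{pair})
gives $2R<\tau\leq(1+1/\sqrt3)^2A<5A/2$. Thus $A>4R/5$ and $r>4R/15$. By Eq.
(\ref{Delta}), $\Delta<S'+R/5<6S'/5$. Eq. (\ref{key}) now gives
$11R/15>5\xi R/12$, that is, $\xi<44/25$.

\textsl{Step 2.} $r\leq(1-\xi/2)R$.

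By Eq. (\ref{pair}) and Step 1, $2R<\tau\leq2(A+\mu^2)\leq2(A+2\mu C)$. Hence
$\Delta<S'$ by Eq. (\ref{Delta}), and Eq. (\ref{key}) gives $R-r\geq\xi R/2$.

\textsl{Step 3.} $\tau\leq2R$.

The Cauchy-Schwarz inequality with weights $1-\xi/2$ and $\xi/2$ gives
\begin{equation}
\tau\leq\bigl(\sqrt A+\mu\bigr)^2\leq\frac{A}{1-\xi/2}+\frac{\mu^2}{\xi/2}
=\frac{r+(2h\mu-\mu^2)+2\mu C}{1-\xi/2}.
\end{equation}
Since $2h\mu-\mu^2\leq h^2$ and $\mu\leq h$, the numerator is at most
$r+h^2+2hC=2r$. Step 2 then gives $\tau\leq2R$.

This contradiction proves Eq. (\ref{main-2}).

\subsection{The coefficient approaches 1 in three limits}

Suppose that a state with $k$ partners has $\tau>R$. Then $k\geq3$ and $R>0$,
and we may write $\sqrt\tau=(1+\delta)\sqrt R$ with $\delta>0$. We show that
\begin{equation}
\delta\leq\min\Bigl\{3\sqrt{\frac RD},\ \
\sqrt3\Bigl(\frac{D-\tau}{R}\Bigr)^{1/4},\ \
\frac{12}{\sqrt{\lfloor k/2\rfloor}}\Bigr\}.\label{limits}
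\end{equation}
As $\tau/2\leq R<\tau$ for such a state, it follows that $R\geq(1-o(1))\tau$
uniformly in $n$ when $\tau/D\to0$, when $\tau/D\to1$, and when $k\to\infty$.
Nearby states also have $\tau>R$ and at least $k$ partners, so we may again
assume regularity.

For the first bound, scale the state so that $D=1$. If $R\geq1/50$, Eq.
(\ref{main-2}) gives $\delta\leq\sqrt2-1<3\sqrt R$. Let $R<1/50$. By Eq.
(\ref{mu}), it is enough to find a partner with $\mu_j\leq3R/2$.

\textsl{Case 1.} Some $C_j\geq1/2$. Then $\mu_j\leq h_j\leq r_j/(2C_j)\leq R$.

\textsl{Case 2.} All $C_j<1/2$. Take the partner with the smallest $\eta_j$.
Since $\Delta_j\leq1$, we have $\eta_j\geq2\mu_j$. Eqs. (\ref{tail}) and
(\ref{remainder}), with $S>49/50$, give
$R\geq\eta_jS(S-1/4)/2\geq2\mu_j/3$.

For the other two bounds, consider any partner and drop its subscript. Eq.
(\ref{mu}) gives $\mu\geq\delta\sqrt R/2$. Eq. (\ref{pair}) gives
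$\sqrt A\geq\sqrt R-\mu$, whence $R-A\leq2\mu\sqrt R$. Moreover,
$S'=S-C^2\geq\tau-R\geq2\delta R$ by Eq. (\ref{main-1}). Eq. (\ref{Delta}) holds
for every partner, and so
\begin{equation}
\frac{\mu S'}{\Delta}\geq\frac{\mu S'}{S'+2\mu\sqrt R}
\geq\frac{\delta\sqrt R}{2}\,\frac{S'}{S'+\delta R}
\geq\frac{\delta\sqrt R}{3}.\label{each}
\end{equation}
Substituting this into Eq. (\ref{key}) gives $\delta^2\leq3C/\sqrt R$ for the
partner used there. Since $C^2\leq D-\tau$, the second bound follows.

Next, measure the partners in increasing order of $C_j$. By Eq. (\ref{tail}),
the first $\lfloor k/2\rfloor$ of them have $d_j^2\geq S/2$. For each of these,
Eq. (\ref{each}) gives $\mu_jd_j^2/(2\Delta_j)\geq\delta\sqrt R/12$. Eq.
(\ref{remainder}) then yields $R\geq\lfloor k/2\rfloor\delta^2R/144$, which is
the third bound.

\subsection{An example and mixed states}

Let $|1_j\rangle$ be the basis state of qubits $2,\ldots,n$ with a single 1 at
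qubit $j$, and consider
\begin{equation}
|\psi\rangle=|0\rangle\Bigl(b|1\cdots1\rangle+\sum_{j=2}^na_j|1_j\rangle\Bigr)
+t|1\rangle|0\cdots0\rangle.
\end{equation}
This family contains the W state and, up to a bit flip, the GHZ state. The state
$\rho_{1j}$ is the sum of the unnormalized pure state
$a_j|01\rangle+t|10\rangle$ and multiples of $|00\rangle\langle00|$ and
$|01\rangle\langle01|$. Wootters' formula gives $C_j=2|a_jt|$. Since
$D=4|t|^2(|b|^2+\sum_j|a_j|^2)$, Eq. (\ref{tau}) shows that
\begin{equation}
R=\tau=4|bt|^2.
\end{equation}
Thus Eq. (\ref{main-1}) is sharp for every odd $n$, and the coefficient in Eq.
(\ref{main-2}) cannot exceed 1. The value 1 is also optimal in each of the three
limits of Section 3.4.

Averaging Eq. (\ref{main-2}) over $i$, we obtain for the permutation-invariant
$n$-tangle of \cite{Li}
\begin{equation}
\overline D\geq\frac2n\sum_{i<j}C_{ij}^2+\frac12\,\tau_{12\cdots n},\qquad
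\overline D=\frac1n\sum_{i=1}^nD_i.\label{average}
\end{equation}
Eq. (\ref{average}) remains true for mixed states when $\overline D$ and
$\tau_{12\cdots n}$ are extended by the convex roof. To see this, average it
over a decomposition which is optimal for $\overline D$, and use the convexity
of $C_{ij}^2$. The same argument extends Eqs. (\ref{main-1}) and (\ref{main-2}).

\section{Conclusion}

We have shown that the $n$-tangle of odd $n$ qubits keeps the role of the
3-tangle in the monogamy of entanglement. With any two concurrences it obeys a
sharp inequality, which becomes the CKW identity for three qubits. With all the
concurrences it enters the Osborne-Verstraete inequality with coefficient $1/2$.
In particular, a state with $R_i=0$ has vanishing $n$-tangle with respect to
qubit $i$.

The best coefficient in Eq. (\ref{main-2}) lies between $1/2$ and 1, and we have
not determined it. We have proved $R_i\geq\tau^{(i)}_{12\cdots n}$ when qubit
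$i$ has at most two partners, and when it shares an entangled state of rank at
most two with another qubit. Eq. (\ref{limits}) restricts any counterexample. We
conjecture that there is none.

\section*{Appendix A}

\setcounter{equation}{0} \renewcommand{\theequation}{A\arabic{equation}}

We use the following normal form \cite{Kent,Filtering}. A positive definite
two-qubit operator can be written as
\begin{equation}
\rho=(a\otimes b)\rho_B(a\otimes b)^{\dagger},\qquad
\rho_B=\sum_{m=1}^4\lambda_m|B_m\rangle\langle B_m|,\label{normal}
\end{equation}
where $\det a=\det b=1$ and the $B_m$ are the Bell states in any prescribed
order. Take $B_1$ to be the singlet. For $\rho=\rho_{1j}$ with $j$ a partner,
and a suitable order of the other Bell states,
\begin{equation}
\rho_B=\frac14\Bigl[(s+2\mu)I-\sum_{m=1}^3t_m\,\sigma_m\otimes\sigma_m\Bigr],
\qquad t_m=C+2\lambda_{m+1}.\label{bell}
\end{equation}
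Here the $\sigma_m$ are the Pauli matrices, and $0<t_m\leq t_1=s$.

\medskip
(i). Proof of Eqs. (\ref{witness}) and (\ref{weight})

Let $b'=(b^{\dagger})^{-1}$ and $g=b'a^{-1}$. Then
$\rho'=g\rho g^{\dagger}=(b'\otimes b)\rho_B(b'\otimes b)^{\dagger}$. Since
$(b'\otimes b)^{\dagger}F(b'\otimes b)=F$, we have
$\tr(F\rho')=\tr(F\rho_B)=-C$. This is Eq. (\ref{witness}).

Write $b^{\dagger}b=\gamma_0I+\sum_m\gamma_m\sigma_m$, so that
$\gamma_0^2-\sum_m\gamma_m^2=1$. Let $X=\tr_2\rho'$. From Eq. (\ref{bell}) and
$I=b'(b^{\dagger}b)b'^{\dagger}$,
\begin{equation}
2X-\mu I=b'\Bigl[(s+\mu)\gamma_0I-\sum_m(t_m+\mu)\gamma_m\sigma_m\Bigr]b'^{\dagger}.
\end{equation}
Taking determinants, we obtain
\begin{equation}
D-2\mu\tr X+\mu^2=(s+\mu)^2\gamma_0^2-\sum_m(t_m+\mu)^2\gamma_m^2\geq(s+\mu)^2.
\end{equation}
As $\tr X=\|g\psi\|^2$, Eq. (\ref{weight}) follows.

\medskip
(ii). Proof of Eq. (\ref{squares})

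Let superscripts 0 and 1 denote components with respect to qubit 3. Then
\begin{equation}
\langle\phi|F_{13}|\phi\rangle=\|x^0\|^2+\|y^1\|^2+2\,\mathrm{Re}\langle y^0|x^1\rangle.
\end{equation}
The components of $Kx$ are $cx^1$ and $z=ucx^0-\theta(q+u\bar q)x^1$. We use
$\alpha\beta-c_0^2=|q|^2+c^2$ and
\begin{equation}
(|q|^2+c^2)\|x\|^2=\|qx^0+cx^1\|^2+\|cx^0-\bar qx^1\|^2.
\end{equation}
The left side of Eq. (\ref{squares}) minus the right side is then
\begin{align}
&\|cx^0-\bar qx^1\|^2+\beta c\|x^0\|^2-\|z+qx^1\|^2
+\beta c\|y^1\|^2-2\beta\,\mathrm{Re}\langle y^1|z\rangle\notag\\
&\qquad=\Phi(cx^0,-\bar qx^1)-\Phi(z,qx^1)+\frac\beta c\|cy^1-z\|^2,
\end{align}
where
\begin{equation}
\Phi(p,p')=\|p+p'\|^2+\frac\beta c\|p\|^2
=\frac1\theta\|p+\theta p'\|^2+(1-\theta)\|p'\|^2.
\end{equation}
Since $z+\theta qx^1=u(cx^0-\theta\bar qx^1)$ and $|u|=1$, the two values of
$\Phi$ are equal. The remaining term is nonnegative.

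\medskip
(iii). Proof of Eq. (\ref{pair-0})

The argument is a trace-norm estimate of the kind used in \cite{Uhlmann}. Both
sides are invariant under operators of determinant 1 on qubits 1 and $j$. By Eq.
(\ref{normal}), we may assume
$\psi=\sum_m\sqrt{\lambda_m}\,B_m\otimes\varphi_m$, with orthonormal states
$\varphi_m$ of the other $n-2$ qubits. The matrix
$\Omega_{lm}=\{\varphi_l,\varphi_m\}$ has operator norm at most 1.

Let $M$ be the symmetric matrix with $M_{00}=[x,x]$, $M_{01}=[x,y]$ and
$M_{11}=[y,y]$. Takagi's factorization gives a symmetric unitary $U$ such that
$\tr(UM)$ is the trace norm $\|M\|_1$. The matrix
$J_{lm}=B_l^T(U\otimes\epsilon)B_m$ is unitary and antisymmetric. With
$L_{lm}=\sqrt{\lambda_l\lambda_m}J_{lm}$, we have
\begin{equation}
\sqrt\tau=2|\det M|^{1/2}\leq\|M\|_1=\sum_{l,m}L_{lm}\Omega_{lm}\leq\|L\|_1.
\end{equation}

As $L$ is antisymmetric, its singular values have the form $p,p,p',p'$, and
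$(pp')^2=|\det L|=\lambda_1\lambda_2\lambda_3\lambda_4$. The rows of $J$ are
unit vectors. This forces $|J_{12}|=|J_{34}|$, $|J_{13}|=|J_{24}|$ and
$|J_{14}|=|J_{23}|$, and the squares of these three numbers sum to 1. By the
ordering of the $\lambda$'s,
\begin{equation}
p^2+p'^2=\sum_{l<m}\lambda_l\lambda_m|J_{lm}|^2\leq\lambda_1\lambda_2+\lambda_3\lambda_4.
\end{equation}
Hence $\|L\|_1=2(p+p')\leq2\sqrt{\lambda_1\lambda_2}+2\sqrt{\lambda_3\lambda_4}$.

\medskip
(iv). Proof of Eqs. (\ref{gain-1}) and (\ref{gain-2})

Eq. (\ref{gain-1}) is invariant when the same unitary is applied to both qubits,
so we may take $\tr_2\rho$ diagonal. Let $p_{lm}=\langle lm|\rho|lm\rangle$ and
$\zeta=\langle01|\rho|10\rangle$. Measuring in the standard basis shows that
\begin{equation}
d(\rho)\leq2\sqrt{p_{00}p_{10}}+2\sqrt{p_{01}p_{11}}
\leq2\sqrt{(p_{00}+p_{11})\tr\rho}.\label{polar}
\end{equation}

Next, measure the observable
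$O=e^{i\vartheta}|0\rangle\langle1|+e^{-i\vartheta}|1\rangle\langle0|$. The
conditional states are $X_\pm=(\tr_2\rho\pm Y)/2$, where
$Y=\tr_2[\rho(I\otimes O)]$. We have
$Y_{01}=e^{i\vartheta}\zeta+e^{-i\vartheta}\langle00|\rho|11\rangle$, so
$\vartheta$ can be chosen with $|Y_{01}|\geq|\zeta|$. Also
$f(X_\pm)^2+|Y_{01}|^2=4(X_\pm)_{00}(X_\pm)_{11}$. The Minkowski and
Cauchy-Schwarz inequalities give
\begin{align}
\Bigl[\bigl(f(X_+)+f(X_-)\bigr)^2+4|Y_{01}|^2\Bigr]^{1/2}
&\leq2\sum_\pm\sqrt{(X_\pm)_{00}(X_\pm)_{11}}\notag\\
&\leq f(\tr_2\rho).
\end{align}
Therefore $v(\rho)\geq2|\zeta|\geq-\tr(F\rho)+p_{00}+p_{11}$. Together with Eq.
(\ref{polar}), this proves Eq. (\ref{gain-1}).

For Eq. (\ref{gain-2}), take instead $O=b'\sigma_1b'^{\dagger}$, with $b'$ as in
(i). Its eigenvalues are $o>0$ and $-1/o$. Let $X_0$ and $X_1$ be the
corresponding conditional states. By Eqs. (\ref{normal}) and (\ref{bell}),
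\begin{equation}
oX_0-o^{-1}X_1=\tr_2[\rho(I\otimes O)]=-\frac s2\,a\sigma_1a^{\dagger}.
\end{equation}
Put $\omega=\det(X_0+X_1)-\det X_0-\det X_1$. Taking determinants in the last
equation gives
\begin{equation}
\omega=\frac{s^2}{4}+o^2\det X_0+o^{-2}\det X_1
\geq\frac{s^2}{4}+2\sqrt{\det X_0\det X_1}.
\end{equation}
Thus $f(X_0+X_1)^2\geq(f(X_0)+f(X_1))^2+s^2$, and Eq. (\ref{gain-2}) follows.

\end{document}
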